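\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{An elementary proof of Ostrovskii's theorem on superreflexivity
and the Radon-Nikod\'ym property for dual Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\sc Abstract:} Ostrovskii (2014) proved that if a metric space
has a bilipschitz embedding into every nonseparable dual of a separable
Banach space, then its finite subsets embed with uniformly bounded
distortions into each non-superreflexive space $X$. He deduced this from
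the existence of such a dual which is crudely finitely representable in
$X$, obtained with the help of transfinite duals. We give a short direct
construction which needs only the Goldstine and Hahn-Banach theorems and
one averaging argument. The resulting dual space is finitely representable
in $X$, and not merely crudely so.\medskip

\noindent{\bf 2020 Mathematics Subject Classification:} 46B85
(primary), 46B07, 46B22 (secondary).

\section{Introduction}

Diamond graphs detect both superreflexivity and, among dual spaces, the
Radon-Nikod\'ym property (RNP). Let $D_0$ be a single edge of length $1$.
To get $D_{n+1}$, replace every edge of $D_n$ by two parallel paths, each
made of two edges of half the length. With the shortest path distances the
vertex sets form an increasing chain of metric spaces, whose union is
denoted by $D_\omega$.

\begin{theorem}[Johnson and Schechtman \cite{JS09}]
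The Banach spaces into which all $D_n$ embed with a common bound on the
distortion are exactly the non-superreflexive ones.
\end{theorem}

\begin{theorem}[Ostrovskii \cite{Ost14a}]
The dual Banach spaces containing a bilipschitz copy of $D_\omega$ are
exactly those which fail the {\rm RNP}.
\end{theorem}

For a separable space $Z$, failure of the RNP in $Z^*$ is equivalent to
nonseparability of $Z^*$, see \cite{Ste75}. The main result of
\cite{Ost14b} says that one can pass from embeddings into such duals to
embeddings into non-superreflexive spaces for any metric space, and not
only for the diamond. The purpose of this note is to give a simple proof
of it.

\begin{theorem}[{Ostrovskii \cite[Theorem 1.4]{Ost14b}}]\label{T:Metric}
Let $M$ be a metric space which has a bilipschitz embedding into $Z^*$
whenever $Z$ is a separable Banach space and $Z^*$ is nonseparable. Then
for every non-superreflexive Banach space $X$ there is $K<\infty$ such that
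each finite subset of $M$ embeds into $X$ with distortion at most $K$.
\end{theorem}

The converse fails for $M=\ell_2$ \cite[Proposition 1.5]{Ost14b}. As in
\cite{Ost14b}, Theorem \ref{T:Metric} will be derived from a linear
statement.

\begin{definition}
A normed space $V$ is {\it finitely representable} in a normed space $Y$
if, for every $\ep>0$, each finite-dimensional subspace of $V$ has a linear
embedding into $Y$ of distortion at most $1+\ep$. If this is required only
for one value of $\ep$, the space $V$ is {\it crudely finitely
representable} in $Y$. A Banach space is {\it superreflexive} if no
nonreflexive Banach space is finitely representable in it.
\end{definition}

\begin{theorem}\label{T:Linear}
Let $X$ be a non-superreflexive Banach space. Then there is a separable
Banach space $Z$ whose dual is nonseparable and finitely representable
in $X$.
\end{theorem}

To get Theorem \ref{T:Metric}, embed $M$ into this $Z^*$, say with
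distortion $D$. The image of a finite subset of $M$ spans a
finite-dimensional subspace of $Z^*$, so $K=2D$ works.

Theorem \ref{T:Linear} with crude finite representability is
\cite[Theorem 1.8]{Ost14b}. The possibility of dropping the word `crudely'
was raised in \cite[Remark 2.3]{Ost14b}. The proof in \cite{Ost14b}, which
is the only one we have found in the literature, treats spaces of trivial
type separately, by Pisier's theorem \cite{Pis73}. In the remaining case it
takes a space with an equal signs additive basis \cite{BS75}, which is
quasireflexive and has an isomorphic predual $R$ by \cite{BS76}, and lets
$Z$ be the transfinite dual of $R$ of order $\omega^2$. Separability of $Z$
then rests on a theorem of Perrott \cite{Per79}, nonseparability of $Z^*$
on the work of Bellenot \cite{Bel82} or of Davis and Lindenstrauss
\cite{DL76}, and crude finite representability on the principle of local
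reflexivity \cite{LR69}.

We use none of these results and do not distinguish cases. We form a
spreading model $W$ indexed by the interval $[0,1)$, and let $Z\subset W^*$
be spanned by the indicators of dyadic intervals. There are countably many
such intervals and they separate uncountably many points, so $Z$ is
separable and $Z^*$ is not. Averaging shows that $Z^*$ is finitely
representable in $W$.

The ideas combined here are classical. Spreading models are due to Brunel
and Sucheston \cite{BS74}; for their description by iterated ultrafilter
limits see, e.g., \cite{KM81}. The averaging in Lemma \ref{L:Average} is a
version of the one by which Brunel and Sucheston \cite[Section 2]{BS75}
produce equal signs additive norms (such norms were applied to metric
embeddings also in \cite{OR17}). Inequality \eqref{E:Tails} is a form of
the Pt\'ak-James condition for nonreflexivity \cite{Pta59,Jam64}. The reason
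why $Z^*$ is nonseparable is the same as for the James function space
\cite{LS75} and in \cite{DL76}. Bellenot \cite{Bel82} had already related
that function space to the dual of order $\omega^2$ of the James space.

\section{Proof of Theorem \ref{T:Linear}}

We start with a standard observation.

\begin{lemma}\label{L:Limit}
Let $V$ and $Y$ be normed spaces. Suppose that the norm of $V$ lies in the
pointwise closure of the set of seminorms $v\mapsto\|Tv\|$, where
$T:V\to Y$ is linear; for instance, that it is an iterated pointwise limit
of such seminorms. Then $V$ is finitely representable in $Y$.
\end{lemma}

\begin{proof}
Take a net $(T_\alpha)$ with $\|T_\alpha v\|\to\|v\|$ for all $v\in V$, and
a finite-dimensional subspace $F\subset V$. Convergence on a basis of $F$
shows that the operators $T_\alpha|_F$ are eventually uniformly bounded.
Hence $\|T_\alpha v\|\to1$ uniformly on the compact unit sphere of $F$.
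\end{proof}

\noindent{\it The space $W$.} Finite representability is transitive, so it
is enough to prove the theorem for nonreflexive $X$. Choose
$x^{**}\in X^{**}$ at distance $1$ from $X$ and put $C=\|x^{**}\|$. By
Goldstine's theorem there is an ultrafilter $\U$ on
$\{x\in X:\|x\|\le C\}$ which converges to $x^{**}$ in the weak$^*$
topology. Let $W$ be the linear space with Hamel basis
$\{e_t\}_{t\in[0,1)}$. For $t_1<\dots<t_k$ put
\begin{equation}\label{E:Norm}
\Big\|\sum_{i=1}^k a_ie_{t_i}\Big\|
=\lim_{x_1,\,\U}\cdots\lim_{x_k,\,\U}\Big\|\sum_{i=1}^k a_ix_i\Big\|.
\end{equation}
Inserting zero coefficients does not affect the right-hand side, so this is
a well-defined seminorm, and $\|e_t\|\le C$. It is {\it spreading
invariant}: it does not change when the points $t_i$ are moved with their
order preserved.

The norm of $X^{**}$ is weak$^*$ lower semicontinuous, so
$\lim_{x,\,\U}\|y+ax\|\ge\|y+ax^{**}\|$ for all $y\in X^{**}$ and all
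scalars $a$. Fix $1\le j\le k$ and apply this to $x_k,x_{k-1},\dots,x_j$ in
turn. Since $x^{**}$ is at distance $1$ from $X$, we get
\begin{equation}\label{E:Tails}
\Big\|\sum_{i=1}^k a_ie_{t_i}\Big\|
\ge\inf_{x\in X}\Big\|x+\Big(\sum_{i=j}^ka_i\Big)x^{**}\Big\|
=\Big|\sum_{i=j}^ka_i\Big|.
\end{equation}
In particular \eqref{E:Norm} is a norm. By Lemma \ref{L:Limit}, $W$ is
finitely representable in $X$.
\medskip

\noindent{\it The space $Z$.} For an interval $I=[a,b)\subset[0,1)$ define
a linear functional $f_I$ on $W$ by $f_I(e_t)=\mathbf{1}_I(t)$. Inequality
\eqref{E:Tails} says that $\|f_{[a,1)}\|\le1$, and taking differences we
see that every $f_I$ is bounded. Let $\I_n$ be the partition of $[0,1)$
into the dyadic intervals $[i2^{-n},(i+1)2^{-n})$, and put
\[
Z_n=\operatorname{span}\{f_I:I\in\I_n\},\qquad
Z=\overline{\bigcup_{n}Z_n}\subset W^*.
\]
The spaces $Z_n$ increase, and $Z$ is a separable Banach space.

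Each $e_t$ acts on $Z$ by evaluation. If $s<t$, choose a dyadic rational
$q\in(s,t)$. Then $f_{[q,1)}$ is in the unit ball of $Z$ and
$f_{[q,1)}(e_t-e_s)=1$. Thus $Z^*$ contains uncountably many elements at
mutual distances at least $1$, and is nonseparable.
\medskip

\noindent{\it Finite representability of $Z^*$.} In each dyadic interval
$I$ fix a strictly increasing sequence of points, and denote the
corresponding basis vectors of $W$ by $e_{I,1},e_{I,2},\dots$. Define
linear maps $T_{n,m}:Z^*\to W$ by
\[
T_{n,m}\varphi=\sum_{I\in\I_n}\varphi(f_I)\,
\frac{e_{I,1}+\dots+e_{I,m}}{m}.
\]

\begin{lemma}\label{L:Average}
For every $\varphi\in Z^*$ and every $n$ we have
$\displaystyle\lim_{m\to\infty}\|T_{n,m}\varphi\|=\|\varphi|_{Z_n}\|$.
\end{lemma}

\begin{proof}
The set
\[
A=\{w\in W:\ f_I(w)=\varphi(f_I)\ \text{for all } I\in\I_n\}
\]
contains $T_{n,m}\varphi$ for all $m$. It is a coset of
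$N=\bigcap_{I\in\I_n}\ker f_I$. Since $(W/N)^*=N^\perp=Z_n$ isometrically,
the Hahn-Banach theorem gives the quotient norm of this coset:
\[
\inf_{w\in A}\|w\|=\|\varphi|_{Z_n}\|.
\]
So it suffices to show that $\limsup_m\|T_{n,m}\varphi\|\le\|w\|$ for each
$w\in A$.

Moving the support of $w$ inside each $I\in\I_n$, with the order preserved,
changes neither $\|w\|$ nor the numbers $f_I(w)$. Hence we may assume that
\[
w=\sum_{I\in\I_n}\sum_{j=1}^k c_{I,j}\,e_{I,j},\qquad\text{where}\quad
\sum_{j=1}^kc_{I,j}=\varphi(f_I).
\]
By spreading invariance again, all the shifts
$w_r=\sum_{I,j}c_{I,j}\,e_{I,j+r}$ have norm $\|w\|$. Now
\[
T_{n,m}\varphi-\frac1m\sum_{r=1}^m w_r
=\frac1m\sum_{I,j}c_{I,j}\sum_{r=1}^m(e_{I,r}-e_{I,j+r}).
\]
After cancellation, at most $2j\le 2k$ basis vectors remain in the
innermost sum, each with coefficient $\pm1$. Therefore
\[
\|T_{n,m}\varphi\|\le\|w\|+\frac{2kC}{m}\sum_{I,j}|c_{I,j}|,
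\]
and the last term tends to $0$ as $m\to\infty$.
\end{proof}

The union of the increasing spaces $Z_n$ is dense in $Z$, so Lemma
\ref{L:Average} gives
\[
\|\varphi\|=\lim_{n\to\infty}\|\varphi|_{Z_n}\|
=\lim_{n\to\infty}\lim_{m\to\infty}\|T_{n,m}\varphi\|
\qquad(\varphi\in Z^*).
\]
By Lemma \ref{L:Limit}, $Z^*$ is finitely representable in $W$, and hence
in $X$. This proves Theorem \ref{T:Linear}, and with it Theorem
\ref{T:Metric}. \hfill$\Box$

\begin{remark}
If $X=\ell_1$ and $\U$ is a free ultrafilter concentrated on the unit
vector basis, then \eqref{E:Norm} equals $\sum_i|a_i|$ and $Z$ is the space
of continuous functions on the Cantor set. If $X=c_0$ and $\U$ is a free
ultrafilter concentrated on the summing basis, then \eqref{E:Norm} equals
$\max_j|\sum_{i\ge j}a_i|$ and $Z$ is isometric to $\ell_1$.
\end{remark}

\begin{remark}
For comparison, Theorem \ref{T:Linear} can also be assembled from general
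theory, although we have not seen this done in print. By James's tree
characterization of superreflexivity \cite{Jam72}, some ultrapower $Y$ of
$X$ fails the RNP. So does $Y^{**}$, and by Uhl's theorem \cite{Uhl72} some
separable subspace of $Y^*$ has a nonseparable dual. By the theorem of
Heinrich-Mankiewicz and Sims-Yost \cite{HM82,SY89}, this subspace lies in a
separable $Z\subset Y^*$ which admits a linear isometric extension operator
$Z^*\to Y^{**}$. Finally, $Y^{**}$ is finitely representable in $Y$ by local
reflexivity \cite{LR69}. That route leaves the work to four substantial
theorems and does not describe $Z$. The proof above needs none of them.
\end{remark}

\end{document}
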